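\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Cont}{\operatorname{Cont}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bparagraph}[1]{\medskip\noindent\textbf{#1}.\ }
\newcommand{\step}[1]{\smallskip\noindent(#1)\ }

\begin{document}

\title[Projected Hamiltonian orbits: a dimension count]{A dimension count for the intersections of projected Hamiltonian orbits}
\author{Claude}
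\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahinden and de Pooter proved that on a generic submersive energy level in $T^*Q$, with $\dim Q\geq 3$, the periodic orbits and the chords between two fixed fibers project to simple curves that meet only at their end points. We give a short, self-contained proof. We cut the orbits at a supposed intersection and observe that the resulting arcs satisfy more independent equations than they have parameters. The argument needs neither non-degeneracy of orbits, nor discreteness of intersections, nor jet transversality, and it yields a $C^1$-residual set in place of a $C^2$-residual one. We also recover their theorem on discrete intersections. In dimension at least three, the same count shows that generically any two projected orbits meet in at most twelve points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and Background}
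In a manifold of dimension at least three, curves in general position are embedded and disjoint. It is natural to expect the same of the closed geodesics of a generic metric, and of its geodesics between two given points. Rademacher confirmed this for closed geodesics of Riemannian and reversible Finsler metrics~\cite{R1}, for Riemannian geodesics with fixed end points~\cite{R2}, and for periodic orbits of reversible mechanical systems with a generic potential~\cite{R3}. He asked about non-reversible Finsler metrics. Dahinden and de Pooter~\cite[Theorem 1]{DdP} answered his question within a much larger class of Hamiltonian systems.

Their proof follows Rademacher's scheme:
\begin{enumerate}
\item Make the orbits non-degenerate, so that one deals with finitely many at a time and these persist under perturbation.
\item Show that their projections have isolated intersections.
\item Remove the intersections one by one.
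\end{enumerate}
In~\cite{DdP}, step (1) is quoted as a known genericity theorem. Step (2) fails for some Hamiltonians, and proving it for generic ones takes up most of that paper. It uses jets of submanifolds, a local reduction to contact geometry, the isotropic isotopy extension theorem and multijet transversality.

We replace all three steps by one rank computation. The tools are basic facts on ordinary differential equations, the implicit function theorem, and the easy case of Sard's theorem: a smooth map into a manifold of larger dimension has an image of measure zero.

The ingredients have precedents. Lemma~\ref{lem:steer} is the usual flow box perturbation from proofs of Kupka--Smale theorems, cf.~\cite{Ro}. Lemma~\ref{lem:avoid} is an elementary case of Abraham's parametric transversality argument~\cite{AR}; see also~\cite{BM}. We prove both. The idea of excluding coincidences between periodic orbits by writing an overdetermined system for each combinatorial pattern appears, for billiards and with multijets, in the work of Stojanov~\cite{St}; see also~\cite{BBG}. Our contribution is the count in Theorem~\ref{thm:count} and the observation that it makes steps (1)--(3) unnecessary.

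\subsection{Statements}
Let $Q$ be a manifold of dimension $n$ without boundary, not necessarily compact, and let $\pi\colon T^*Q\to Q$ be the projection. A function $H\in C^\infty(T^*Q)$ has a Hamiltonian vector field $X_H$, given by $\iota_{X_H}\omega=-dH$ with $\omega=dp\wedge dq$. Its flow $\varphi_H^t$ need not be complete. We write $\Sigma=H^{-1}(0)$.

\begin{definition}
As in~\cite{DdP}, $\Ham_s$ is the set of those $H$ for which $0$ is a regular value and $\pi|_\Sigma$ is a submersion.
\end{definition}

Equivalently, the derivative of $H$ along the fibers, which is $d\pi(X_H)$, has no zero on $\Sigma$. So flow lines in $\Sigma$ project to immersed curves, and $\Ham_s$ is open in the strong Whitney $C^1$ topology.

We call a subset of $\Ham_s$ \emph{$C^k$-residual} if it contains a countable intersection of sets that are open in the weak $C^k$ topology of $\Ham_s$ and dense in its strong $C^\infty$ topology. Such a subset is residual in both the weak and the strong $C^r$ topology for all $k\leq r\leq\infty$. It is also dense, by the Baire property of the strong $C^\infty$ topology. See~\cite[Chapter 2]{Hi} for these topologies.

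Fix two points $q_1,q_2\in Q$, possibly equal, and put $A=\{q_1,q_2\}$. A \emph{chord} is a flow line $\gamma\colon[0,T]\to\Sigma$, $T>0$, with both ends in $\pi^{-1}(A)$. Up to time shift, this includes all flow lines that connect the fibers over $q_1$ and $q_2$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$. For a $C^1$-residual set of $H\in\Ham_s$ the following hold.
\begin{itemize}
\item If $\gamma_1,\gamma_2$ are distinct chords and $\pi\gamma_1(t_1)=\pi\gamma_2(t_2)$, then $t_1$ and $t_2$ are both end points.
\item The projection of a chord is injective, except that its two end points may coincide.
\item Geometrically distinct periodic orbits in $\Sigma$ have disjoint projections.
\item If $\gamma\colon\RR/T\ZZ\to\Sigma$ is a periodic orbit of minimal period $T$, then $\pi\circ\gamma$ is injective.
\end{itemize}
Moreover, the projected periodic orbits avoid $A$ and all projected chords.
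\end{theorem}

The four items, for a $C^2$-residual set, are~\cite[Theorem 1]{DdP}. The second theorem of~\cite{DdP} concerns arbitrary flow lines. We do not need it for Theorem~\ref{thm:main}, but it follows by the same method.

\begin{definition}
A Hamiltonian $H\in\Ham_s$ has \emph{discrete intersections} if for all flow lines $\gamma_i\colon I_i\to\Sigma$, $i=1,2$, the following set is discrete:
\[
\Ical(\gamma_1,\gamma_2)=\{(t_1,t_2)\mid \pi\gamma_1(t_1)=\pi\gamma_2(t_2),\ \gamma_1(t_1)\neq\gamma_2(t_2)\}.
\]
\end{definition}

The condition $\gamma_1(t_1)\neq\gamma_2(t_2)$ is automatic unless the flow lines agree up to time shift. We include it to cover self-intersections as well.

\begin{theorem}\label{thm:discrete}
If $n\geq3$, then a $C^1$-residual set of $H\in\Ham_s$ has discrete intersections. In fact, for these $H$ and any two orbits $O_1,O_2\subseteq\Sigma$, possibly equal, at most $4n/(n-2)\leq 12$ points of $Q$ have more than one preimage in $O_1\cup O_2$.

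If $n=2$, then a $C^5$-residual set of $H\in\Ham_s$ has discrete intersections.
\end{theorem}

For $n\geq 3$, both theorems come from one statement about orbits that have been cut into pieces.

\begin{definition}\label{def:network}
A \emph{network} of $H$ consists of flow lines $\gamma_i\colon[0,T_i]\to\Sigma$ with $T_i>0$, $1\leq i\leq m$, called \emph{arcs}, and of a partition of their $2m$ ends into \emph{vertices}. We require that every midpoint is visited only once,
\begin{equation}\label{eq:mid}
\gamma_j(t)=\gamma_i(T_i/2)\quad\Longrightarrow\quad j=i\ \text{ and }\ t=T_i/2,
\end{equation}
and that each vertex is assigned one of the kinds below and satisfies its equations. Here $e_1,\dots,e_r\in\Sigma$ are the positions of the $r$ ends in the vertex, and $a$ is a point of $A$.
\[
\begin{array}{l|c|l|c|c}
\text{kind}& r&\text{equations}& d&\text{defect}\\ \hline
\text{anchor}&1&\pi e_1=a& n-1&0\\
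\text{passage}&2&e_1=e_2,\ \ \pi e_1=a& n-1&n-1\\
\text{crossing}&4&e_1=e_2,\ \ e_3=e_4,\ \ \pi e_1=\pi e_3& 3n-2&n-2\\
\text{free end}&1&\text{none}& 2n-1&-n
\end{array}
\]
The number $d$ is the dimension of the solution set of the equations in $\Sigma^r$, and the \emph{defect} of the vertex is $r(n-1)-d$. The defect of a network is the sum of the defects of its vertices.
\end{definition}

\begin{theorem}\label{thm:count}
For a $C^1$-residual set of $H\in\Ham_s$, no network has positive defect.
\end{theorem}

\subsection{Notable special cases}
Let $\Cont\subseteq\Ham_s$ consist of the Hamiltonians for which $\Sigma$ is fiberwise starshaped and transverse to the radial direction. Let $\Fcal\subseteq\Cont$ consist of those for which the fibers of $\Sigma$ also have definite second fundamental form. Up to reparametrization, these give the Reeb flows on the spherization and the geodesic flows of possibly non-reversible Finsler metrics. Both sets are open in the strong $C^2$ topology, so a strongly dense set meets them in a dense subset. As in~\cite[Corollary 3]{DdP}, we obtain the answer to Rademacher's question.

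\begin{corollary}
Theorems~\ref{thm:main} and~\ref{thm:discrete} remain true with $\Cont$ or $\Fcal$ in place of $\Ham_s$.
\end{corollary}

\subsection{Proofs}
Here we assume Theorem~\ref{thm:count}. Let $n\geq3$, and let $H$ have no network of positive defect. If we cut finitely many disjoint embedded orbit segments and periodic orbits at finitely many points, with at least one cut on each periodic orbit, then the resulting arcs satisfy~\eqref{eq:mid}. All networks below arise in this way.

\bparagraph{Proof of Theorem~\ref{thm:main}}

\step{Step 1} No periodic orbit meets $\pi^{-1}(A)$. Otherwise we cut it at such a point and get one arc whose two ends form a passage. This network has defect $n-1>0$.

\step{Step 2} By Step 1, a flow line that meets $\pi^{-1}(A)$ is injective. It cannot meet $\pi^{-1}(A)$ at three times $t_0<t_1<t_2$. Otherwise its restrictions to $[t_0,t_1]$ and $[t_1,t_2]$ form a network with two anchors and one passage, again of defect $n-1>0$.

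So a chord meets $\pi^{-1}(A)$ only at its ends, and each orbit carries at most one chord. The chords and the periodic orbits are therefore pairwise disjoint embedded segments and circles in $\Sigma$. Let $\Gamma$ be their union. The points of $\Gamma$ over $A$ are exactly the ends of the chords.

\step{Step 3} Suppose that $x\neq y$ are points of $\Gamma$ with $\pi x=\pi y\notin A$. Take the one or two segments or circles that contain $x$ and $y$, and cut them at these two points. The four new ends form a crossing, and all other ends are anchors. This network has defect $n-2>0$, a contradiction.

\step{Conclusion} The map $\pi$ is injective on $\Gamma\setminus\pi^{-1}(A)$. Together with the description of $\Gamma$ in Step 2, this gives every assertion of the theorem.\qed

\bparagraph{Proof of Theorem~\ref{thm:discrete} for $n\geq3$}
Take $N$ distinct points of $Q$ with more than one preimage in $O_1\cup O_2$, and mark two preimages of each. On each of the one or two orbits, choose an embedded compact segment whose interior contains all marked points of that orbit. Cutting at the marked points gives a network with $N$ crossings and at most four free ends. Hence $N(n-2)-4n\leq0$.

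In particular, the set $S\subseteq Q$ of all such points is finite. For flow lines $\gamma_i$ in $O_i$, the set $\Ical(\gamma_1,\gamma_2)$ lies in $(\pi\gamma_1)^{-1}(S)\times(\pi\gamma_2)^{-1}(S)$. This product is discrete because the curves $\pi\gamma_i$ are immersions.\qed

\begin{remark}
A remark in~\cite{DdP} argues against a $C^1$ version of Theorem~\ref{thm:main}, because a $C^1$-small perturbation can make a chord bifurcate into several chords, which may intersect. This concerns the \emph{openness} of the condition that all chords up to a given length are disjoint, which we neither claim nor use. Each closed set of Hamiltonians that we discard is defined by a compact set of initial conditions and times on which~\eqref{eq:mid} holds. Within such a set, two arcs cannot merge in the limit.
\end{remark}

\subsection{Sketch of proof of Theorem~\ref{thm:count}}
The possible positions of the vertices of a network form a manifold of dimension $\sum d$. The orbits in $\Sigma$ locally form a space of dimension $2n-2$, so asking that two ends are joined by an arc imposes $2n-2$ conditions, or $n-1$ for each end. The defect is thus the number of conditions minus the number of parameters. The conditions are independent once $H$ is allowed to vary: a perturbation near the midpoint of one arc moves its final point in any direction along $\Sigma$ and leaves the other arcs alone. Since this perturbation is localized in $T^*Q$, it does not matter how the projected arcs meet in $Q$.

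\bparagraph{Outline of the paper}
Section~\ref{sec:prelim} contains the two lemmas. Section~\ref{subsec:count} proves Theorem~\ref{thm:count}, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{subsec:surfaces} treats the case $n=2$ of Theorem~\ref{thm:discrete}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hamiltonians}
We use two standard facts on a flow line $\gamma(t)=\varphi_H^t(x)$, $t\in[0,T]$.

First, it depends continuously on $(H,x,T)$ for the weak $C^1$ topology on $H$. That is, if $(H_j,x_j,T_j)\to(H,x,T)$, then the curves $s\mapsto\varphi_{H_j}^{sT_j}(x_j)$ are defined on $[0,1]$ for large $j$ and converge uniformly to $s\mapsto\gamma(sT)$. This follows from Gronwall's inequality, which needs only the locally uniform convergence $X_{H_j}\to X_H$ and a local Lipschitz constant for the limit $X_H$.

Second, $\varphi^T_{H+h}(x)$ is smooth in $(h,x,T)$ when $h$ ranges over a finite-dimensional space of smooth functions. By variation of constants,
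\begin{equation}\label{eq:variation}
E_\gamma(h):=\frac{d}{ds}\Big|_{s=0}\varphi_{H+sh}^T(x)=\int_0^T d\varphi_H^{T-t}\,X_h(\gamma(t))\,dt .
\end{equation}
In particular $E_\gamma$ is linear, and $E_\gamma(h)=0$ if the support of $h$ misses $\gamma$.

\begin{lemma}\label{lem:steer}
Let $H\in\Ham_s$, and let $\gamma\colon[0,T]\to\Sigma$ be a flow line that visits $c=\gamma(T/2)$ only once. For every open neighbourhood $U$ of $c$ in $T^*Q$ and every $v\in T_{\gamma(T)}\Sigma$, there is $h\in C_c^\infty(U)$ with $E_\gamma(h)=v$.
\end{lemma}

\begin{proof}
Put $v_0=d\varphi_H^{-T/2}v\in T_c\Sigma$. The covector $-\iota_{v_0}\omega$ vanishes on $X_H(c)$, since $\omega(v_0,X_H)=dH(v_0)=0$. As $X_H(c)\neq0$, there are coordinates centered at $c$ in which $X_H$ is constant. Let $g$ be the linear function of these coordinates with $dg_c=-\iota_{v_0}\omega$. Then $g(c)=0$, $X_g(c)=v_0$, and $dg(X_H)=0$ near $c$. Near $c$ the flow thus preserves both $g$ and $\omega$, so for some $\varepsilon>0$,
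\[
g(\gamma(t))=0\quad\text{and}\quad X_g(\gamma(t))=d\varphi_H^{t-T/2}v_0\qquad\text{for }|t-T/2|<\varepsilon .
\]
Shrink $U$ so that it lies in the chart and $\gamma$ visits it only at these times. Choose $\rho\in C_c^\infty(U)$ with $\int_0^T\rho(\gamma(t))\,dt=1$, and put $h=\rho g$. Along $\gamma$ we have $X_h=\rho X_g+gX_\rho=\rho X_g$. The integrand in~\eqref{eq:variation} is therefore $\rho(\gamma(t))\,v$.
\end{proof}

\subsection{Overdetermined equations}
Let $V\subseteq C_c^\infty(T^*Q)$ be a finite-dimensional subspace. Its elements are supported in a common compact set, so $h\mapsto H+h$ is continuous from $V$ to the strong $C^\infty$ topology. In particular, the condition $H+h\in\Ham_s$ is open in $V$.

\begin{lemma}\label{lem:avoid}
Give $\Ham_s$ the weak $C^k$ topology. Let $Z$ be a manifold, let $\Ucal\subseteq\Ham_s\times Z$ be open, and let $F\colon\Ucal\to\RR^N$ be continuous. Assume the following.
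\begin{itemize}
\item For every $H\in\Ham_s$ and every finite-dimensional $V\subseteq C_c^\infty(T^*Q)$, the map $F_{H,V}(h,z)=F(H+h,z)$ is smooth on its open domain in $V\times Z$.
\item For every zero $(H,z)$ of $F$, there is such a $V$ for which the differential of $F_{H,V}$ at $(0,z)$ has rank greater than $\dim Z$.
\end{itemize}
Then $F(H,\cdot)$ has no zero for a $C^k$-residual set of $H$.
\end{lemma}

\begin{proof}
The weak topology is metrizable and second countable, so $\Ucal$ is a countable union of products $\Ccal\times K$ with $\Ccal$ closed and $K$ compact. For each of them, the set
\[
\Bcal=\{H\in\Ccal\mid F(H,z)=0\text{ for some }z\in K\}
\]
is closed, because $K$ is compact. It remains to approximate any $H\in\Bcal$, in the strong $C^\infty$ topology, by elements of $\Ham_s\setminus\Bcal$.

The zeros of $F(H,\cdot)$ in $K$ form a compact set $K_0$. The rank condition is open in $z$ and survives enlarging $V$, so a single $V$ serves for all $z\in K_0$. Let $W\subseteq V\times Z$ be the open set on which $F_{H,V}$ has rank greater than $\dim Z$. It contains $\{0\}\times K_0$. Near any point of $W$, some $\dim Z+1$ components of $F_{H,V}$ form a submersion. Hence the zeros of $F_{H,V}$ in $W$ are covered by countably many submanifolds of dimension $\dim V-1$, and their projection to $V$ has measure zero.

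Choose $h_j\to0$ in $V$ outside this projection, with $H+h_j\in\Ham_s$. Suppose that $H+h_j\in\Bcal$ for infinitely many $j$, with corresponding zeros $z_j\in K$. A subsequence of the $z_j$ converges to a point of $K_0$. Then $(h_j,z_j)\in W$ for some $j$, contrary to the choice of $h_j$. So $H+h_j\notin\Bcal$ for all large $j$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The dimension count}\label{subsec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The \emph{type} of a network consists of the number $m$, the partition of the ends into ordered vertices, the kinds of the vertices, and the points $a\in A$ in their equations. There are countably many types. It therefore suffices to exclude one type, of defect $D>0$, for a $C^1$-residual set of $H$. We apply Lemma~\ref{lem:avoid} with $k=1$.

\bparagraph{The unknowns}
Let
\[
Z=\big(T^*Q\times(0,\infty)\big)^m,\qquad \dim Z=m(2n+1).
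\]
Let $\Ucal$ be the set of pairs $(H,z)$, $z=(x_i,T_i)_i$, for which the flow lines $\gamma_i(t)=\varphi_H^t(x_i)$ exist on $[0,T_i]$ and satisfy~\eqref{eq:mid}.

This set is open. Indeed, if $\gamma_i$ visits its midpoint twice, then it has a period in $(0,T_i/2]$, and hence one in $[T_i/4,T_i/2]$. So~\eqref{eq:mid} says exactly that, for every $i$, the point $\gamma_i(T_i/2)$ lies outside the compact set
\[
\gamma_i([0,T_i/4])\cup\bigcup_{j\neq i}\gamma_j([0,T_j]).
\]
By continuous dependence, this is an open condition.

\bparagraph{The equations}
Embed $Q$ and $T^*Q$ in Euclidean spaces. Taking the difference of the two sides of each vertex equation defines a smooth vector-valued map $\Phi$ on $(T^*Q)^{2m}$. Put
\[
F(H,z)=\Big(H(x_1),\dots,H(x_m),\ \Phi\big(x_1,\gamma_1(T_1),\dots,x_m,\gamma_m(T_m)\big)\Big).
\]
The zeros of $F(H,\cdot)$ are the networks of $H$ of the given type. The map $F$ is continuous and the maps $F_{H,V}$ are smooth.

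\bparagraph{The rank}
Let $F(H,z)=0$, and let
\[
P=\bigoplus_{i=1}^m\big(T_{x_i}\Sigma\oplus T_{\gamma_i(T_i)}\Sigma\big),\qquad\dim P=2m(2n-1),
\]
be the space of variations of the ends along $\Sigma$. The kernel of $d\Phi|_P$ is a direct sum over the vertices. For an anchor, a passage, a crossing and a free end, the summands are respectively
\[
\{v\mid d\pi v=0\},\quad\{(v,v)\mid d\pi v=0\},\quad\{(v,v,w,w)\mid d\pi v=d\pi w\},\quad T_{e_1}\Sigma,
\]
where $v,w$ are tangent to $\Sigma$. Since $\pi|_\Sigma$ is a submersion, their dimensions are the numbers $d$ of Definition~\ref{def:network}. These add up to $2m(n-1)-D$, so
\[
\dim d\Phi(P)=2m(2n-1)-2m(n-1)+D=2mn+D.
\]

By~\eqref{eq:mid}, the midpoint of $\gamma_i$ has a neighbourhood $U_i$ that misses $x_i$ and all other arcs. Lemma~\ref{lem:steer} gives a finite-dimensional space $V_i\subseteq C_c^\infty(U_i)$ with $E_{\gamma_i}(V_i)=T_{\gamma_i(T_i)}\Sigma$. Let $V=\sum V_i$. Vary $H$ by $h=\sum h_i$ with $h_i\in V_i$, vary each $x_i$ by $\xi_i\in T_{x_i}\Sigma$, and keep the times fixed. To first order, $H(x_i)$ changes by $h(x_i)+dH(\xi_i)=0$, and the ends of $\gamma_i$ move by
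\[
\big(\xi_i,\ d\varphi_H^{T_i}\xi_i+E_{\gamma_i}(h_i)\big).
\]
These variations fill $P$. Hence the image of the differential of $F_{H,V}$ at $(0,z)$ contains $\{0\}\times d\Phi(P)$. The image also projects onto the first factor $\RR^m$, as we see by moving each $x_i$ transversely to $\Sigma$. The rank is therefore at least
\[
m+2mn+D=\dim Z+D>\dim Z,
\]
and Lemma~\ref{lem:avoid} applies.
\end{proof}

\subsection{Surfaces}\label{subsec:surfaces}
For $n=2$ a crossing has defect zero, so we exclude tangencies of order five instead. This reduction and the order five are taken from~\cite{DdP}. To get the rank we move one branch by a cut-off cotangent lift, a device that is used there, for a different purpose, in step (3).

\begin{proof}[Proof of Theorem~\ref{thm:discrete} for $n=2$]
Let $(u,w)$ be coordinates on an open set $B\subseteq Q$, regarded also as functions on $T^*B$. If $du(X_H)\neq0$ at $x\in T^*B$, then the projected flow line through $x$ is, for small times, a graph $w=y(u)$. With $u_0=u(x)$, put
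\[
J(H,x)=\big(u_0,\,y(u_0),\,y'(u_0),\dots,y^{(5)}(u_0)\big)\in\RR^7 .
\]
We have $y^{(j)}(u_0)=(L^jw)(x)$ for the vector field $L=X_H/du(X_H)$. So $J$ is a smooth function of $x$ and of the derivatives of $H$ at $x$ of order at most five. On the $8$-dimensional manifold $Z$ of pairs $x\neq x'$ in $T^*B$, consider
\[
F(H,x,x')=\big(H(x),\,H(x'),\,J(H,x)-J(H,x')\big)\in\RR^9,
\]
defined on the open set where $du(X_H)\neq0$ at both points. We check that the rank at any zero is $9$.

Let $Y$ be a vector field on $B$. Let $\chi\in C_c^\infty(T^*B)$ equal $1$ near $x$ and $0$ near $x'$, and let $\psi_s$ be the Hamiltonian flow of $G(q,p)=\chi(q,p)\,p(Y(q))$. The flow lines of $H_s=H\circ\psi_{-s}$ are the images under $\psi_s$ of those of $H$, and $H_s(\psi_sx)=0$. Near $x'$ we have $H_s=H$. Near $x$, and for small $s$, the map $\psi_s$ covers the flow of $Y$. Hence
\[
F(H_s,\psi_sx,x')=
\begin{cases}
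s\,(0,0,1,0,\dots,0)&\text{if }Y=\partial_u,\\
s\,\big(0,0,0,f(u_0),\dots,f^{(5)}(u_0)\big)&\text{if }Y=f(u)\,\partial_w.
\end{cases}
\]
By the chain rule, the derivative at $s=0$ does not change if we replace $H_s$ by $H+sh$, where $h=\partial_sH_s|_{s=0}=-dH(X_G)$ has compact support. Let $V$ be spanned by the functions $h$ obtained from $Y=\partial_u$ and $Y=(u-u_0)^j\partial_w$, $0\leq j\leq5$. Then the image of the differential of $F_{H,V}$ contains $\{0\}\times\RR^7$. It also projects onto the first factor $\RR^2$, because $dH\neq0$ at $x$ and at $x'$. So the rank is $9>\dim Z$. By Lemma~\ref{lem:avoid}, $F(H,\cdot)$ has no zero for a $C^5$-residual set of $H$.

Intersect these residual sets over a countable atlas that contains, with each chart $(u,w)$, also $(w,u)$ and $(u+w,w)$. Let $H$ lie in the intersection, and let $(t_1,t_2)\in\Ical(\gamma_1,\gamma_2)$. A nonzero tangent vector of $Q$ is annihilated by at most one of $du$, $dw$, $du+dw$. So in one of our charts, $F$ is defined at $(H,\gamma_1(t_1),\gamma_2(t_2))$. As it does not vanish there, the two projected curves are locally graphs of functions whose Taylor polynomials of degree five differ at the intersection point. By Taylor's theorem, the difference of these functions has an isolated zero there. Since $u$ is a local parameter on both curves, $(t_1,t_2)$ is isolated in $\Ical(\gamma_1,\gamma_2)$.
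\end{proof}

\end{document}
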